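\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsfonts,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\M}{\mathbb{M}}

\begin{document}
\title[Matrix algebras over SAW$^{*}$-algebras]{Matrix algebras over SAW$^{*}$-algebras are SAW$^{*}$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We settle Pedersen's matrix problem: if $\cA$ is a $SAW^{*}$-algebra, then so is $\M_{n}(\cA)$ for every $n$. It follows that a unital C*-algebra is a $SAW^{*}$-algebra if and only if it satisfies the Douglas factorization lemma, if and only if all its left ideals are flat. We also show that every $SAW^{*}$-algebra is a Grothendieck space, which answers a question left open by Kania.
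\end{abstract}

\maketitle

\section{Introduction}

A matrix algebra over a von Neumann algebra is clearly a von Neumann algebra. For classes of C*-algebras defined by conditions on annihilators the corresponding statement is much harder. S.~K. Berberian \cite{Ber} proved it for $AW^{*}$-algebras in 1958, and P. Ara and D. Goldstein \cite{AG} proved it for Rickart C*-algebras in 1993. Both classes are contained in the class of $SAW^{*}$-algebras, defined by G.~K. Pedersen \cite{PedSAW} in 1986. Here $\cA$ is a \emph{$SAW^{*}$-algebra} if, whenever $x,y\in\cA_{+}$ and $xy=0$, some $e\in\cA_{+}$ satisfies $ex=x$ and $ey=0$. Pedersen left open whether this condition passes to matrices. He called $\cA$ an $n$-$SAW^{*}$-algebra when $\M_{n}(\cA)$ is a $SAW^{*}$-algebra, and used such additional hypotheses in his work on polar decomposition (see \cite{PedSAW} and \cite[Section 3]{PedQ}). We prove that every $SAW^{*}$-algebra is an $n$-$SAW^{*}$-algebra for all $n$.

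Apart from Rickart C*-algebras, this was known for commutative $SAW^{*}$-algebras, by work of R.~R. Smith and D.~P. Williams \cite{SW1,SW2}, and for classes which are closed under forming matrices for other reasons, such as ultrapowers and coronas of $\sigma$-unital C*-algebras \cite{PedSAW}. To our knowledge the general case has remained open. A $SAW^{*}$-algebra need not have any non-trivial projections, so the methods of \cite{Ber} and \cite{AG} do not apply to it.

For compact $X$, the algebra $C(X)$ is a $SAW^{*}$-algebra exactly when $X$ is an F-space. These spaces have well-known algebraic descriptions, in terms of divisibility \cite{GH} and of flatness \cite{Nev}. Our theorem extends these descriptions to all unital C*-algebras: the $SAW^{*}$ condition is equivalent to the existence of weak polar decompositions, to the factorization lemma of R.~G. Douglas \cite{Dou}, and to the flatness of all left ideals. It also identifies the unital C*-algebras in which every element has a unitary polar decomposition as the $SAW^{*}$-algebras of stable rank one.

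One step of our argument parallels S. Ghasemi's proof \cite{Gha} that a $SAW^{*}$-algebra is never a tensor product of two infinite dimensional C*-algebras. His idea is to evaluate the separating elements $e$ at states. A limit of states carried by an orthogonal sequence must then choose one side of every splitting of the sequence, so these states generate a copy of $\beta\mathbb{N}$, which is incompatible with a product structure. Similarly, a character must choose one side of every orthogonal pair, and we deduce that the germs at a character form a totally ordered $*$-ring without zero divisors. Multiplying the solutions of two Lyapunov equations in this ring gives the main technical result, Lemma \ref{invariance}. Away from the characters there are enough square-zero elements to carry out matrix arguments inside $\cA$ itself.

In the last section we use Ghasemi's splitting argument for arbitrary functionals, and prove that $SAW^{*}$-algebras are Grothendieck spaces. This was known for commutative $SAW^{*}$-algebras \cite{See} and for von Neumann algebras \cite{Pfi}. T. Kania \cite{Kan} verified it for $AW^{*}$-algebras, ultraproducts and unital algebras with the countable Riesz interpolation property, and left the general case open.

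\section{Matrix algebras over $SAW^{*}$-algebras are $SAW^{*}$-algebras}

Ideals are not assumed to be closed, whereas hereditary subalgebras are. A character is a non-zero $*$-homomorphism into $\mathbb{C}$. In the definition of a $SAW^{*}$-algebra we may replace $e$ by $\min(e,1)$, so we always take $e$ to be a positive contraction. Applying the definition to $yy^{*}$ and $x^{*}x$ gives, for arbitrary elements $x$ and $y$,
\begin{equation}\label{sep}
xy=0\quad\Longrightarrow\quad xe=0\ \text{ and }\ ey=y\ \text{ for some }\ 0\leq e\leq 1 .
\end{equation}
A C*-algebra \emph{has local units} if for each finite subset $S$ it contains a positive contraction $g$ with $gx=xg=x$ for all $x\in S$.

We call $a\in\cA_{+}$ a \emph{divisor} in $\cA$ if every $b\in\cA$ with $b^{*}b\leq a^{2}$ belongs to $\cA a$. We say that $\cA$ has \emph{property} (D) if all its positive elements are divisors. Most of this section is spent proving that $SAW^{*}$-algebras have property (D). We begin with some basic facts.

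\begin{lemma}\label{units}
Let $\cA$ be a $SAW^{*}$-algebra. Then $\cA$ has local units, and every hereditary subalgebra of $\cA$ with local units is a $SAW^{*}$-algebra. The algebra $\cA^{+}$ obtained by adjoining a new unit is also a $SAW^{*}$-algebra.
\end{lemma}

\begin{proof}
A local unit for $S$ is obtained by separating $\sum_{x\in S}(x^{*}x+xx^{*})$ from $0$. If $x,y$ are orthogonal positive elements of a hereditary subalgebra $\cB$, if $e\in\cA$ separates them, and if $g\in\cB$ is a local unit for them, then $geg\in\cB$ separates them.

Let $x,y$ be orthogonal positive elements of $\cA^{+}$. One of them lies in $\cA$, and since $e$ can be exchanged for $1-e$ we may assume that $x$ does. Write $y=\lambda 1+y_{0}$ with $y_{0}\in\cA$, and let $g\in\cA$ be a local unit for $x$ and $y_{0}$. Then $gy=yg$ is a positive element of $\cA$ orthogonal to $x$. If $ex=x$ and $egy=0$, then $geg$ separates $x$ from $y$.
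\end{proof}

Extension results of the next kind go back to Pedersen \cite{PedSAW}. We include a proof, modelled on that of Urysohn's lemma, to make clear that no hypothesis on matrices is involved. For a C*-subalgebra $\cB\subseteq\cA$ we regard the multiplier algebra $M(\cB)$ as a subalgebra of $\cB^{**}\subseteq\cA^{**}$.

\begin{lemma}\label{tietze}
Let $\cB$ be a $\sigma$-unital C*-subalgebra of a unital $SAW^{*}$-algebra $\cA$, and let $p$ be the unit of $\cB^{**}$. For every $\mu\in M(\cB)$ there is $t\in\cA$ with $tp=\mu$.
\end{lemma}

\begin{proof}
We may assume that $0\leq\mu\leq p$. Let $p_{s}^{-},p_{s}^{0},p_{s}^{+}\in\cB^{**}$ be the spectral projections of $\mu$ for $[0,s)$, $\{s\}$ and $(s,1]$. If $h$ is strictly positive in $\cB$, then
\[
x_{s}=(\mu-sp)_{+}\,h\,(\mu-sp)_{+}\quad\text{and}\quad y_{s}=(sp-\mu)_{+}\,h\,(sp-\mu)_{+}
\]
belong to $\cB$ and have range projections $p_{s}^{+}$ and $p_{s}^{-}$. We choose positive contractions $e_{s}\in\cA$, for dyadic $s\in[0,1]$, such that
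\[
e_{s}p_{s}^{+}=p_{s}^{+},\qquad e_{s}p_{s}^{-}=0,\qquad e_{r}e_{s}=e_{s}\quad (r<s).
\]
Start with $e_{0}=1$ and $e_{1}=0$. Suppose that $s$ is the midpoint of two consecutive indices $r<r'$ which have been treated. Then $x_{s}+e_{r'}$ is orthogonal to $y_{s}+(1-e_{r})$, and we let $e_{s}$ separate the first element from the second.

Put $t_{n}=2^{-n}\sum_{s}e_{s}$, where $s$ runs over $k2^{-n}$ for $1\leq k\leq 2^{n}$. Since $e_{s}$ decreases with $s$, we have $0\leq t_{n+1}-t_{n}\leq 2^{-n-1}$. So $t_{n}$ converges to some $t\in\cA$. Moreover
\[
t_{n}p=2^{-n}\sum_{s}p_{s}^{+}+2^{-n}\sum_{s}e_{s}p_{s}^{0}.
\]
The first term is within $2^{-n}$ of $\mu$. The projections $p_{s}^{0}$ are mutually orthogonal, so $\|\sum_{s}e_{s}p_{s}^{0}\|^{2}=\|\sum_{s}e_{s}p_{s}^{0}e_{s}\|\leq 2^{n}$. Hence $tp=\mu$.
\end{proof}

For $n\geq 0$ define $f_{n}\in C[0,1]$ by $f_{n}(0)=0$ and $f_{n}(s)=\max(0,1-|n+\log_{2}s|)^{1/2}$ for $s>0$. Then $f_{n}$ vanishes outside $(2^{-n-1},2^{-n+1})$, and $\sum_{n}f_{n}^{2}=1$ on $(0,1]$. Whenever $a$ is a positive contraction we write $a_{n}=f_{n}(a)$, and we write $\tilde a_{n}$ for the function $f_{n}(s)/s$ applied to $a$. Thus
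\[
\tilde a_{n}a=a_{n},\qquad \|\tilde a_{n}\|\leq 2^{n+1},\qquad \|a_{n}a\|\leq 2^{1-n}.
\]
If $b^{*}b\leq a^{2}$, then $\|bx\|\leq\|ax\|$ for all $x$. In particular $\|b\tilde a_{n}\|\leq 1$, and $\sum_{n}ba_{n}^{2}=b$ in norm.

\begin{lemma}\label{sums}
Let $a$ be a positive contraction in a unital $SAW^{*}$-algebra $\cA$. Suppose that $w_{m,n}\in\cA$ satisfy $\|w_{m,n}\|\leq C2^{-|m-n|}$ for a constant $C$. Then the absolutely convergent sum $\sum_{m,n}a_{m}w_{m,n}a_{n}a$ belongs to $\cA a$.
\end{lemma}

\begin{proof}
Let $\cB=\overline{a\cA a}$ and $\mu_{l}=\sum_{m,n\leq l}a_{m}w_{m,n}a_{n}\in\cB$. The row $(a_{0},\dots,a_{l})$ is a contraction, and summing over diagonals shows that the matrix $(w_{m,n})_{m,n\leq l}$ has norm at most $3C$. So $\|\mu_{l}\|\leq 3C$. Both $\mu_{l}a$ and $a\mu_{l}$ converge in norm, and therefore $\mu_{l}$ converges strictly to some $\mu\in M(\cB)$. By Lemma \ref{tietze}, $\mu a=ta$ for some $t\in\cA$.
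\end{proof}

\begin{lemma}\label{square}
Let $\cA$ be a unital $SAW^{*}$-algebra.
\begin{enumerate}
\item If $z\in\cA$ and $z^{2}=0$, then $z=u|z|$ for a unitary $u\in\cA$.
\item Let $a\geq 0$ and $b^{*}b\leq a^{2}$. If $ab=0$, and there is a unitary $w\in\cA$ with $awa=0$ and $aw^{*}b=0$, then $b\in\cA a$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $h=z+z^{*}$, so that $|h|=|z|+|z^{*}|$. Take $e\geq 0$ with $eh_{+}=h_{+}$ and $eh_{-}=0$. The unitary $u=-\exp(i\pi e)$ satisfies $u|h|=h$. Multiplying on the right by $|z|$ gives $(u|z|-z)|z|=0$. Since $u|z|-z\in\overline{\cA|z|}$, it follows that $z=u|z|$.

(2) Let $d=(a^{2}-b^{*}b)^{1/2}\in\overline{a\cA a}$ and $z=b+wd$. Then $(wd)^{*}b=0$, so $|z|=a$. Also $az=0$, so $z^{2}=0$, and $z\in\cA a$ by (1). By \eqref{sep} there is $e$ with $ewd=0$ and $eb=b$. Hence $b=ez\in\cA a$.
\end{proof}

In the next four lemmas $\cA$ is a unital $SAW^{*}$-algebra and $\chi$ is a character of $\cA$. The set of elements which vanish near $\chi$ is
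\[
\cN=\cN_{\chi}=\{x\in\cA : cx=0\text{ for some }c\in\cA\text{ with }\chi(c)\neq 0\}.
\]
We write $x\equiv y$ if $x-y\in\cN$. For self-adjoint $h$ and $k$ we write $h\preceq k$ if $h\leq k+y$ for some positive $y\in\cN$.

\begin{lemma}\label{germs}
The set $\cN$ is a self-adjoint two-sided ideal which contains all square-zero elements. Moreover:
\begin{enumerate}
\item If $xy\in\cN$, then $x\in\cN$ or $y\in\cN$.
\item Any self-adjoint $h,k$ satisfy $h\preceq k$ or $k\preceq h$. Both hold if and only if $h\equiv k$.
\end{enumerate}
\end{lemma}

\begin{proof}
The following are immediate from the definition. The set $\cN$ is stable under right multiplication and under unitary conjugation; $x\in\cN$ if and only if $xx^{*}\in\cN$; and $0\leq h\leq k\in\cN$ implies $h\in\cN$.

Suppose that $xy=0$, and take $e$ as in \eqref{sep}. Then $ex^{*}=0$ and $(1-e)y=0$, and $\chi$ cannot vanish at both $e$ and $1-e$. So
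\begin{equation}\label{side}
xy=0\quad\Longrightarrow\quad x^{*}\in\cN\ \text{ or }\ y\in\cN .
\end{equation}
If $z^{2}=0$, this shows that one of $z^{*}z$ and $zz^{*}$ is in $\cN$. They are unitarily equivalent by Lemma \ref{square}, so $z\in\cN$.

Let $x\in\cN$, and choose $c$ with $cx=0$ and $\chi(c)\neq 0$. Replacing $c$ by $c^{*}c$, we may assume that $c\geq 0$. For $d\in\cA$ the element $cdxx^{*}$ has square zero. So $c'cdxx^{*}=0$ for some $c'$ with $\chi(c')\neq0$, and then $c'cdx=0$. Thus $dx\in\cN$. If also $y\in\cN$, then $cy\in\cN$, so $c''cy=0$ for some $c''$ with $\chi(c'')\neq 0$. Then $c''c(x+y)=0$. Hence $\cN$ is a two-sided ideal. It is self-adjoint, since $x\in\cN$ gives $x^{*}x\in\cN$ and therefore $x^{*}\in\cN$.

If $cxy=0$ and $\chi(c)\neq 0$, then \eqref{side} gives $cx\in\cN$ or $y\in\cN$. In the first case $x\in\cN$. This proves (1).

By (1), one of $(h-k)_{+}$ and $(h-k)_{-}$ is in $\cN$, so $h$ and $k$ are comparable. If $-y_{1}\leq h-k\leq y_{2}$ with $y_{1},y_{2}\in\cN$ positive, then $0\leq h-k+y_{1}\leq y_{1}+y_{2}$, so $h\equiv k$. Conversely, if $h\equiv k$, then $|h-k|\in\cN$ and both inequalities hold.
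\end{proof}

Since $\cN$ is an ideal, the relation $\preceq$ is transitive, and it is preserved by sums and by the maps $h\mapsto x^{*}hx$. However, $\cN$ need not be closed, and an element annihilating one member of $\cN$ need not annihilate another. The following lemma provides a common annihilator in the situation where we need one.

\begin{lemma}\label{invariance}
Let $a\in\cA$ be self-adjoint and let $y\in\cN$. There is a positive contraction $c$ such that $\chi(c)=1$, $1-c\in\cN$, and $cf(a)y=0$ for every continuous function $f$ on the spectrum of $a$.
\end{lemma}

\begin{proof}
Replacing $y$ by $yy^{*}$, and $a$ by an affine function of $a$, we may assume that $y\geq0$ and $\frac14\leq a\leq\frac12$. Define
\[
P=\int_{0}^{\infty}\exp(-sa)\,y\,\exp(-sa)\,ds,\qquad Q=\sum_{n\geq 0}a^{n}ya^{n}.
\]
Then $aP+Pa=y$ and $Q-aQa=y$. So the product $Z=PQ$ satisfies
\[
Z+aZa=PQ+(y-Pa)Qa=Py+yQa\in\cN .
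\]
Let $h$ be the real or the imaginary part of $Z$. Then $h+aha\in\cN$. After a change of sign we may assume that $0\preceq h$. It follows that $0\preceq h\preceq h+aha\preceq 0$, so $h\in\cN$. Thus $PQ\in\cN$, and by Lemma \ref{germs} there is $c_{0}$ with $\chi(c_{0})=1$ such that $c_{0}P=0$ or $c_{0}Q=0$.

If $c_{0}Q=0$, positivity gives $c_{0}a^{n}y=0$ for all $n\geq 0$. If $c_{0}P=0$, positivity gives $c_{0}\exp(-sa)y=0$ for all $s\geq0$, and differentiation leads to the same conclusion. Hence $c_{0}f(a)y=0$ for all continuous $f$. Now take $c=\min(2c_{0}^{*}c_{0},1)$. The element $1-c$ is annihilated by $(c_{0}^{*}c_{0}-\frac12)_{+}$, so it lies in $\cN$.
\end{proof}

The order $\preceq$ resembles the orderings of $*$-fields studied by S.~S. Holland \cite{Hol}, and the next estimate is in the spirit of that theory.

\begin{lemma}\label{normal}
For every $x\in\cA$ we have $xx^{*}\preceq 16\,x^{*}x$.
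\end{lemma}

\begin{proof}
First let $h\equiv k$ be self-adjoint, and apply Lemma \ref{invariance} to $h$ and $k-h$. The resulting $c$ satisfies $ck^{n}=ch^{n}$ for all $n$, by induction. Hence $f(h)\equiv f(k)$ for every continuous $f$ on $\mathbb{R}$.

Next we claim that $h\preceq k$ implies $h^{2}\preceq k^{2}$ when $h,k\geq 0$. By Lemma \ref{germs} we may suppose that $k^{2}\leq h^{2}+y$ with $y\in\cN$ positive. The square root is operator monotone, so $k\leq(h^{2}+y)^{1/2}\equiv h$. Then $h\equiv k$, so $h^{2}\equiv k^{2}$, and the claim follows.

Now consider $\operatorname{Im}(e^{i\theta}x)$ as $\theta$ runs over the multiples of $\pi/3$. Each of these elements is comparable with $0$, and adding $\pi$ to $\theta$ changes the sign. So, after multiplying $x$ by a scalar of modulus one, we may assume that
\[
\operatorname{Im}(e^{-i\pi/6}x)\preceq 0\preceq\operatorname{Im}(e^{i\pi/6}x).
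\]
If $x=h+ik$ with $h,k$ self-adjoint, this says that $\pm\sqrt3\,k\preceq h$. Since $|k|\equiv k$ or $|k|\equiv-k$, we get $\sqrt3\,|k|\preceq|h|$, and so $3k^{2}\preceq h^{2}$ by the claim. From
\[
h^{2}=(x-ik)^{*}(x-ik)\leq 2x^{*}x+2k^{2}\preceq 2x^{*}x+\tfrac23h^{2}
\]
we obtain $h^{2}\preceq 6x^{*}x$. Finally, $xx^{*}\leq 2(h^{2}+k^{2})\preceq\frac83h^{2}\preceq 16x^{*}x$.
\end{proof}

We can now prove property (D) near a character.

\begin{lemma}\label{local}
If $a\geq0$ and $b^{*}b\leq a^{2}$, then $b\equiv ta$ for some $t\in\cA$.
\end{lemma}

\begin{proof}
We may assume that $\|a\|\leq1$. Lemma \ref{normal} gives $bb^{*}\preceq 16a^{2}$ and $b^{*}a^{2}b\preceq16\,abb^{*}a\preceq256a^{4}$. Fix a positive $y\in\cN$ with
\begin{equation}\label{bounds}
bb^{*}\leq 16a^{2}+y,\qquad b^{*}a^{2}b\leq 256a^{4}+y .
\end{equation}
By Lemma \ref{invariance} there is a positive contraction $q$ with $1-q\in\cN$ and $qf(a)y=0$ for all continuous $f$. By the same lemma there is a positive contraction $c$ with $\chi(c)=1$ and $cf(a)(1-q)=0$ for all continuous $f$. Since $y=(1-q)y$, we also have $cf(a)y=0$.

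Put $w_{m,n}=qa_{m}b\tilde a_{n}q$. The two inequalities in \eqref{bounds} give, respectively,
\begin{align*}
\|w_{m,n}\|&\leq\|qa_{m}b\|\,\|\tilde a_{n}\|\leq 4\|a_{m}a\|\,\|\tilde a_{n}\|\leq 16\cdot2^{n-m},\\
\|w_{m,n}\|&\leq\|\tilde a_{m}\|\,\|ab\tilde a_{n}q\|\leq 16\|\tilde a_{m}\|\,\|a^{2}\tilde a_{n}\|\leq 64\cdot 2^{m-n}.
\end{align*}
By Lemma \ref{sums} there is $t\in\cA$ such that
\[
ta=\sum_{m}a_{m}qa_{m}v,\qquad\text{where}\quad v=\sum_{n}b\tilde a_{n}qa_{n}a\in\overline{b\cA}.
\]
The series for $v$ converges absolutely because $\|b\tilde a_{n}\|\leq1$. Since $qa_{n}ac=a_{n}ac$, we have $vc=\sum_{n}ba_{n}^{2}c=bc$. Hence $v\equiv b$.

Let $g_{l}=1-\sum_{m\leq l}a_{m}^{2}$. By \eqref{bounds}, $\|cg_{l}b\|\leq 4\|g_{l}a\|\to0$. The $g_{l}$ are contractions and $v\in\overline{b\cA}$, so $cg_{l}v\to0$. As $ca_{m}q=ca_{m}$, we get $cta=\sum_{m}ca_{m}^{2}v=cv$. Therefore $ta\equiv v\equiv b$.
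\end{proof}

To handle the other irreducible representations we use linear relations. For a unital $SAW^{*}$-algebra $\cA$, let $\cK$ be the set of all $k\in\cA$ with the following property: for all $m,n$, and all $x\in\M_{m,n}(\cA)$ and $z\in\M_{n,1}(\cA)$ with $xz=0$, there is $F\in\M_{n}(\cA)$ such that
\[
xF=x\quad\text{and}\quad Fzk=0 .
\]
This is a local form of the equational criterion for flatness. The way the matrices $F$ are composed below is a standard device in that subject (see \cite[\S4C]{Lam}).

\begin{lemma}\label{flat}
Let $\cA$ be a unital $SAW^{*}$-algebra.
\begin{enumerate}
\item $\cK$ is a two-sided ideal of $\cA$.
\item If $k\geq0$ and every positive element of $\overline{k\cA k}$ is a divisor in $\cA$, then $k\in\cK$.
\item If $a\geq0$, $b^{*}b\leq a^{2}$ and $k\in\cK$, then $(b-ta)k=0$ for some $t\in\cA$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $k\in\cK$ and $d\in\cA$. Clearly $kd\in\cK$, and applying the definition to $zd$ shows that $dk\in\cK$. Let $k_{1},k_{2}\in\cK$ and $xz=0$. Choose $F_{1}$ with $xF_{1}=x$ and $F_{1}zk_{1}=0$. Since $x(F_{1}z)=0$, there is $F_{2}$ with $xF_{2}=x$ and $F_{2}F_{1}zk_{2}=0$. Then $F=F_{2}F_{1}$ works for $k_{1}+k_{2}$.

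(2) Let $xz=0$ and put $r=(kz^{*}zk)^{1/2}$. This is a divisor, and each entry $b$ of $zk$ satisfies $b^{*}b\leq r^{2}$. So $zk=vr$ for a column $v$. Put $\delta=v^{*}zk-r$. Then $xvr=0$ and $r\delta=0$, so $r$ is orthogonal to $(xv)^{*}(xv)+\delta\delta^{*}\in\cA_{+}$. Hence there is $e\in\cA_{+}$ with $er=r$, $xve=0$ and $e\delta=0$. For $F=1-vev^{*}$ we have $xF=x$ and $Fzk=zk-ver=0$.

(3) Let $d=(a^{2}-b^{*}b)^{1/2}$, let $z$ be the column with entries $a,b,d$, and let $J=\operatorname{diag}(1,-1,-1)$. The row $x=z^{*}J$ satisfies $xz=0$. Take $F\in\M_{3}(\cA)$ with $xF=x$ and $Fzk=0$. The first equation says that $JF^{*}Jz=z$. So $G=1+F-JF^{*}J$ satisfies $Gzk=0$. The lower right $2\times2$ block $G'$ of $G$ is the identity plus a skew-adjoint matrix, and is therefore invertible. The last two rows of $Gzk=0$ now give
\[
\begin{pmatrix}b\\ d\end{pmatrix}k=-(G')^{-1}\begin{pmatrix}G_{21}\\ G_{31}\end{pmatrix}ak .\qedhere
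\]
\end{proof}

Call a hereditary subalgebra $\cB$ of a unital C*-algebra $\cA$ \emph{displaceable} if it has local units and $\cB u\cB=0$ for some unitary $u\in\cA$.

\begin{lemma}\label{step}
Let $\cA$ be a unital $SAW^{*}$-algebra. If every displaceable hereditary subalgebra of $\cA$ has property {\rm(D)}, then so does $\cA$.
\end{lemma}

\begin{proof}
We first show that if $a\geq0$ and $aua=0$ for a unitary $u$, then $a$ is a divisor in $\cA$. Separating $a$ from $uau^{*}$, we get a positive contraction $e$ with $ea=a$ and $eua=0$. Let $\cB$ be the two-sided annihilator of the positive element $(1-e)+u^{*}eu$. This hereditary subalgebra contains $a$, and it has local units by the $SAW^{*}$ condition. Every $x\in\cB$ satisfies $xe=x$ and $eux=0$, so $\cB u\cB=0$. Thus $\cB$ has property (D).

Let $b^{*}b\leq a^{2}$, and let $g\in\cB$ be a local unit for $a$. Then $bg=b$, so $gb$ and $gu^{*}b$ lie in $\cB$, and hence in $\cB a$. The element $b'=(1-g-ugu^{*})b$ satisfies $(b')^{*}b'\leq a^{2}$, because $g$ and $ugu^{*}$ are orthogonal. It also satisfies $ab'=0$ and $au^{*}b'=0$. By Lemma \ref{square}, $b'\in\cA a$. So $b=gb+u(gu^{*}b)+b'\in\cA a$, as claimed.

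Let $\cI$ be the two-sided ideal generated algebraically by the square-zero elements of $\cA$. If $z^{2}=0$, write $z=u|z|$ as in Lemma \ref{square}. Then $|z|u|z|=0$, so $rur=0$ for all positive $r\in\overline{|z|\cA|z|}$. By the claim and Lemma \ref{flat}, $|z|\in\cK$. Hence $\cI\subseteq\cK$. By Lemma \ref{germs}, $\cI\subseteq\cN_{\chi}$ for every character $\chi$. We will use the following fact twice.
\begin{itemize}
\item[$(*)$] A proper left ideal $\cL$ which contains $\cI$ lies in the kernel of some character of $\cA$.
\end{itemize}
Indeed, $\cL$ is contained in a maximal left ideal, so $\pi(\cL)\xi=0$ for an irreducible representation $\pi$ and a unit vector $\xi$. Since $\cI$ is two-sided, $\pi(\cI)=0$. Suppose that $\pi(h)$ is not a scalar for some self-adjoint $h$. Then there are continuous functions $f,f'$ with $ff'=0$ such that $\pi(f(h))$ and $\pi(f'(h))$ are non-zero. By irreducibility, $\pi(f(h)df'(h))\neq0$ for some $d\in\cA$. This is impossible, as $f(h)df'(h)$ has square zero. So $\pi$ is a character, which proves $(*)$.

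Now let $a$ be any positive contraction and let $b^{*}b\leq a^{2}$. Suppose first that $b\in\cI$, and put
\[
k=\sum_{n\geq0}2^{-n}a^{n}b^{*}ba^{n}.
\]
For each character $\chi$ we have $b^{*}\in\cN_{\chi}$, so Lemma \ref{invariance} gives $c$ with $\chi(c)=1$ and $ck=0$. The left ideal $\{c: ck\in\cK\}$ contains all these elements and contains $\cI$. By $(*)$ it is all of $\cA$, so $k\in\cK$.

By Lemma \ref{flat} there is $t\in\cA$ such that $w=b-ta$ satisfies $wk=0$. By positivity, $wa^{n}b^{*}=0$ for all $n\geq0$. Therefore $k$ is orthogonal to $\sum_{n}2^{-n}a^{n}w^{*}wa^{n}$. Separating these two elements gives a positive contraction $e$ such that
\[
bf(a)e=bf(a)\quad\text{and}\quad wf(a)e=0
\]
for all polynomials $f$, and hence for all continuous $f$. By Lemma \ref{sums} there is $s\in\cA$ with $sa=\sum_{n}a_{n}ea_{n}a$. Then
\[
tsa=\sum_{n}(b-w)\tilde a_{n}ea_{n}a=\sum_{n}b\tilde a_{n}a_{n}a=\sum_{n}ba_{n}^{2}=b .
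\]

For general $b$, consider the left ideal $\cL=\{c: cb\in\cA a\}$. The case just treated, applied to $cb$ for contractions $c\in\cI$, shows that $\cI\subseteq\cL$. By Lemma \ref{local}, no character vanishes on $\cL$. So $1\in\cL$ by $(*)$.
\end{proof}

\begin{theorem}\label{douglas}
Every unital $SAW^{*}$-algebra has property {\rm(D)}.
\end{theorem}

\begin{proof}
We apply Lemma \ref{step} twice. Let $\cA\neq0$ be a unital $SAW^{*}$-algebra, and let $\cB$ be a displaceable hereditary subalgebra, with $\cB u\cB=0$. Then $1\notin\cB$. By Lemma \ref{units}, $\cB^{+}=\cB+\mathbb{C}1\subseteq\cA$ is a unital $SAW^{*}$-algebra.

Let $\cC$ be a displaceable hereditary subalgebra of $\cB^{+}$, with $\cC w\cC=0$ for a unitary $w\in\cB^{+}$. Every character of $\cB^{+}$ vanishes on $\cC$. So $\cC\subseteq\cB$, and $\cC$ is hereditary in $\cA$. Take $a\in\cC_{+}$ and $b\in\cC$ with $b^{*}b\leq a^{2}$. Since $a$, $aw^{*}$ and $b$ belong to $\cB$, we have
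\[
awa=0,\qquad a(ub)=0,\qquad aw^{*}(ub)=0 .
\]
Lemma \ref{square}, applied in $\cA$ to $ub$, gives $b=ta$ for some $t\in\cA$. If $g\in\cC$ is a local unit for $a$ and $b$, then $b=(gtg)a\in\cC a$. So $\cC$ has property (D).

By Lemma \ref{step}, $\cB^{+}$ has property (D). Cutting by local units as above shows that $\cB$ has it too. By Lemma \ref{step} again, $\cA$ has property (D).
\end{proof}

\begin{theorem}\label{main}
If $\cA$ is a $SAW^{*}$-algebra, then $\M_{n}(\cA)$ is a $SAW^{*}$-algebra for every $n$.
\end{theorem}

\begin{proof}
The algebra $\M_{n}(\cA)$ has local units and is hereditary in $\M_{n}(\cA^{+})$. So by Lemma \ref{units} we may assume that $\cA$ is unital. Theorem \ref{douglas} and Lemma \ref{flat} then give $1\in\cK$.

Let $x,y\in\M_{n}(\cA)$ be positive with $xy=0$, and let $y_{1},\dots,y_{n}$ be the columns of $y$. Choose $F_{1},\dots,F_{n}$ successively so that $xF_{j}=x$ and $F_{j}(F_{j-1}\cdots F_{1}y_{j})=0$. This is possible because $xF_{j-1}\cdots F_{1}y_{j}=xy_{j}=0$. Then $F=F_{n}\cdots F_{1}$ satisfies $xF=x$ and $Fy=0$. The matrix $D=FF^{*}+(1-F)(1-F)^{*}$ satisfies $D\geq\frac12$, so we can define the positive element
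\begin{equation}\label{positive}
e=F^{*}D^{-1}F .
\end{equation}
Clearly $ey=0$. Since $F^{*}x=x$, we have $Dx=Fx$, and therefore $ex=F^{*}x=x$.
\end{proof}

For commutative algebras the next corollary is contained in \cite{GH} and \cite{Nev}. The link between polar decomposition and the $SAW^{*}$ condition for matrices is due to Pedersen \cite{PedQ}.

\begin{corollary}\label{equivalent}
For a unital C*-algebra $\cA$ the following are equivalent.
\begin{enumerate}
\item $\cA$ is a $SAW^{*}$-algebra.
\item If $a,b\in\cA$ and $b^{*}b\leq a^{*}a$, then $b=ta$ for a contraction $t\in\cA$.
\item Every $x\in\cA$ can be written as $v|x|$ for a contraction $v\in\cA$.
\item Every left ideal of $\cA$ is flat; that is, the ring $\cA$ has weak global dimension at most one.
\item Every principal left ideal of $\cA$ is flat.
\end{enumerate}
If these conditions hold, then every finitely generated left ideal of $\cA$ is principal.
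\end{corollary}

\begin{proof}
$(1)\Rightarrow(2)$. Let $z\in\M_{3}(\cA)$ have first column $(0,b,(a^{*}a-b^{*}b)^{1/2})^{T}$ and other columns zero. Then $z^{2}=0$ and $|z|=\operatorname{diag}(|a|,0,0)$. By Theorem \ref{main} and Lemma \ref{square}, $b=s|a|$ where $s$ is an entry of a unitary matrix. Taking $b=a$, we also get $a=v|a|$ with $\|v\|\leq1$. Then $|a|(1-v^{*}v)|a|=0$, so $v^{*}a=|a|$ and $b=sv^{*}a$.

$(2)\Rightarrow(3)$ is clear.

$(3)\Rightarrow(1)$. If $x,y\geq0$ and $xy=0$, write $x-y=v(x+y)$. Then $vx=x$ and $vy=-y$. As $v$ is a contraction, the same equations hold for $v^{*}$. Take $e=(2+v+v^{*})/4$.

For the remaining implications we use the equational criterion \cite[\S4C]{Lam}. It says that a left module $L$ is flat if and only if, whenever $xz=0$ for a row $x$ over $\cA$ and a column $z$ over $L$, we have $z=Ez'$ for a column $z'$ over $L$ and a matrix $E$ over $\cA$ with $xE=0$.

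$(1)\Rightarrow(4)$. Since $1\in\cK$, we can take $z'=z$ and $E=1-F$.

$(4)\Rightarrow(5)$ is clear.

$(5)\Rightarrow(1)$. Let $x,y\geq0$ and $xy=0$. The criterion, applied to $\cA y$, gives $E\in\cA$ with $xE=0$ and $Ey=y$. Now use \eqref{positive} with $F=1-E$.

Finally, let $a,b\in\cA$ and $r=(a^{*}a+b^{*}b)^{1/2}$. By (2) for $\M_{2}(\cA)$, the matrices $\left(\begin{smallmatrix}a&0\\ b&0\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}r&0\\ 0&0\end{smallmatrix}\right)$ are left multiples of each other. Hence $\cA a+\cA b=\cA r$.
\end{proof}

The question of when every element has a unitary polar decomposition is studied in \cite{PedQ}. It can now be answered with no hypothesis on matrices.

\begin{corollary}
Let $\cA$ be a unital C*-algebra. Every $x\in\cA$ has the form $u|x|$ with $u$ unitary if and only if $\cA$ is a $SAW^{*}$-algebra whose invertible elements are dense.
\end{corollary}

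\begin{proof}
Necessity follows from Corollary \ref{equivalent} and from $u|x|=\lim_{n}u(|x|+1/n)$.

For sufficiency, write $x=v|x|$ with $\|v\|\leq1$, so that $v^{*}x=|x|$. Choose $\delta$ of small norm with $v+\delta$ invertible, and put $g_{1}=(1+\delta v^{*})^{-1}(v+\delta)$. Then $g_{1}|x|=x$. So $\delta_{1}=g_{1}-v$ has small norm and $\delta_{1}|x|=0$. The invertible element $g=g_{1}(1+v^{*}\delta_{1})^{-1}$ still satisfies $g|x|=x$. Since $x^{*}g_{1}=|x|(1+v^{*}\delta_{1})$, it also satisfies $x^{*}g=|x|$. Hence $g^{*}g|x|=|x|$, and the unitary $u=g|g|^{-1}$ satisfies $u|x|=x$.
\end{proof}

\section{$SAW^{*}$-algebras are Grothendieck spaces}

A Banach space is a \emph{Grothendieck space} if every weak*-null sequence in its dual is weakly null. We need the following theorem of H. Pfitzner \cite[Theorem 1]{Pfi}.

\begin{theorem}\label{pfitzner}
Let $\cA$ be a C*-algebra and let $S\subseteq\cA^{*}$ be bounded but not relatively weakly compact. Then there are $\delta>0$ and mutually orthogonal self-adjoint contractions $x_{k}\in\cA$ such that $\sup_{\phi\in S}|\phi(x_{k})|>\delta$ for every $k\in\mathbb{N}$.
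\end{theorem}

The next lemma repeats the splitting used in \cite{Gha} infinitely many times.

\begin{lemma}\label{subsequence}
Let $\omega$ be a state on a unital $SAW^{*}$-algebra $\cA$. Every sequence of mutually orthogonal self-adjoint contractions in $\cA$ has a subsequence $\{x_{k}\}$ with the following property. There is a projection $p\in\cA^{**}$ with $\omega(p)=1$ such that, for every $(\lambda_{k})\in\ell_{\infty}$, some $t\in\cA$ satisfies $tp=\sum_{k}\lambda_{k}x_{k}$, the sum converging strongly in $\cA^{**}$.
\end{lemma}

\begin{proof}
Denote the original sequence by $\{y_{k}\}$. We construct infinite sets $D_{0}\supseteq D_{1}\supseteq\cdots$ and positive contractions $e_{m}$ such that $\omega(e_{m})\leq2^{-m}$ and $e_{m}y_{k}=y_{k}$ for $k\in D_{m}$. Start with $D_{0}=\mathbb{N}$ and $e_{0}=1$. Split $D_{m}$ into two infinite sets $D'$ and $D''$, and let $e$ separate $\sum_{k\in D'}2^{-k}y_{k}^{2}$ from $\sum_{k\in D''}2^{-k}y_{k}^{2}$. The elements $e_{m}^{1/2}ee_{m}^{1/2}$ and $e_{m}^{1/2}(1-e)e_{m}^{1/2}$ act as units on $y_{k}$ for $k\in D'$ and for $k\in D''$ respectively, and their sum is $e_{m}$. Let $e_{m+1}$ be one of them on which $\omega$ is at most $2^{-m-1}$, and let $D_{m+1}$ be the corresponding set.

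A diagonal subsequence $\{x_{k}\}$ satisfies $e_{m}x_{k}=x_{k}$ for $k\geq m$. Let $\cB$ be the separable C*-algebra generated by all $x_{k}$ and all $1-e_{m}$, and let $p$ be the unit of $\cB^{**}$. Since $p\geq1-e_{m}$ for all $m$, we have $\omega(p)=1$. When $\sum_{k}\lambda_{k}x_{k}\in\cB^{**}$ is multiplied on either side by a generator of $\cB$, only finitely many terms survive. So this sum lies in $M(\cB)$, and Lemma \ref{tietze} applies.
\end{proof}

\begin{theorem}\label{grothendieck}
Every $SAW^{*}$-algebra is a Grothendieck space.
\end{theorem}

\begin{proof}
Since $\cA$ is a complemented subspace of $\cA^{+}$, Lemma \ref{units} lets us assume that $\cA$ is unital. Let $\{\phi_{n}\}$ be a weak*-null sequence in $\cA^{*}$. It is bounded, and it suffices to show that it is relatively weakly compact. Suppose that it is not, and take $\delta$ and $\{x_{k}\}$ from Theorem \ref{pfitzner}.

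Write each $\phi_{n}$ as a linear combination of four states. Let $\omega$ be a countable convex combination of all these states, with strictly positive coefficients. Pass to a subsequence of $\{x_{k}\}$ as in Lemma \ref{subsequence}. Each of the states takes the value $1$ at $p$, so $\phi_{n}(t)=\phi_{n}(tp)$ for all $t\in\cA$ by the Cauchy--Schwarz inequality. Given $(\lambda_{k})\in\ell_{\infty}$, choose $t$ as in the lemma. Then
\[
\sum_{k}\lambda_{k}\phi_{n}(x_{k})=\phi_{n}(t)\longrightarrow0\qquad(n\to\infty).
\]
So the vectors $(\phi_{n}(x_{k}))_{k}$ form a weakly null sequence in $\ell_{1}$. By Schur's theorem they tend to $0$ in norm. As each of them lies in $\ell_{1}$, it follows that $\sup_{n}|\phi_{n}(x_{k})|\to0$ as $k\to\infty$. This contradicts the choice of $\{x_{k}\}$.
\end{proof}

Kania \cite{Kan} showed that a C*-algebra which is a Grothendieck space is not a tensor product of two infinite dimensional C*-algebras. By Theorem \ref{grothendieck}, his result covers all the algebras treated in \cite{Gha}.

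We end with a question. Let $a$ be a self-adjoint element of a unital $SAW^{*}$-algebra, and let $x,y$ be positive with $xa^{n}y=0$ for all $n\geq0$. Can $x$ and $y$ be separated by an element which commutes with $a$? In the proof of Lemma \ref{step} the multiplier $\sum_{n}a_{n}ea_{n}$ serves as a substitute for such an element, but we do not know whether one always exists.

\end{document}
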